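\documentclass[11pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\def\n{\noindent}
\def\vp{\varepsilon}

\begin{document}

\title{A Short Proof that $OH$ Does Not Embed\\ into Semi-finite Preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pisier's theorem that an operator on $OH$ is compact if it factors, by completely bounded maps, through a subspace of the predual of a semi-finite von~Neumann algebra. No Grothendieck inequality is used. The main step is an estimate for a single block matrix.
\end{abstract}

\centerline{--------------------}
\bigskip

Junge \cite{J} discovered that the operator Hilbert space $OH$ is completely isomorphic to a subspace of the predual $M_*$ of a von~Neumann algebra, and Pisier \cite{P3} showed that $M$ cannot be chosen semi-finite. Pisier's theorem says more: if $M$ is semi-finite, every composition of completely bounded (c.b.) maps $OH\to F\to OH$ with $F\subset M_*$ is compact. Here we derive this statement from the formula for the matrix norms of $OH$ and the operator space Hahn--Banach theorem.

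Let us state these two facts precisely; see \cite{ER,P2} for operator spaces and \cite{T} for von~Neumann algebras. Matrices are finite and may be rectangular, and a \emph{contraction} is a matrix of norm at most $1$. Scalar matrices carry the operator norm between Euclidean spaces.

The dual of an operator space $X$ is normed by $M_n(X^*)=CB(X,M_n)$, and taking adjoints preserves cb-norms. The predual $M_*$ has the structure it inherits from $M^*$, and $(M_*)^*=M$ completely isometrically. By the Arveson--Wittstock theorem, a completely contractive map from a subspace $F\subset M_*$ into $M_n$ has a completely contractive extension to $M_*$. Padding rectangular matrices with zeros, we can read this as follows:
\begin{equation}\label{lift}
\text{every contraction over $F^*$ is the entrywise restriction of a contraction over $M$.}
\end{equation}

The space $E=OH(I)$ is $\ell_2(I)$, with orthonormal basis $(T_k)$, equipped with the matrix norms
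$\|\sum a_k\otimes T_k\|^2=\|\sum a_k\otimes\overline{a_k}\|$.
Its dual is completely isometric to $\overline E$, through the inner product \cite[Theorem~1.1]{P1}. Writing out the entries of $\sum a_k\otimes\overline{a_k}$, we get, for any matrix $\xi=[\xi_{ij}]$ over $E$ or over $E^*$,
\[
\|\xi\|^2=\Big\|\big[\langle \xi_{ij},\xi_{i'j'}\rangle\big]_{(i,i'),(j,j')}\Big\|.
\]
We need two consequences of this. Passing to the submatrix where $i'=i$ and $j'=j$ gives
\begin{equation}\label{squares}
\big\|\,[\,\|\xi_{ij}\|^2\,]\,\big\|\le\|\xi\|^2 .
\end{equation}
For a row of $n$ orthonormal vectors, the matrix of inner products is a row whose nonzero entries are $n$ ones. Hence
\begin{equation}\label{row}
\|(f_1,\dots,f_n)\|=n^{1/4}\qquad\text{if $f_1,\dots,f_n$ are orthonormal.}
\end{equation}

The proof in \cite{P3} starts from a consequence of the Pisier--Shlyakhtenko Grothendieck theorem \cite{PS}: a c.b.\ map $v\colon M\to OH$ satisfies $\|v(a)\|^4\le C f(aa^*)f(a^*a)$ for some state $f$. The state is then made normal, its density is truncated, and the error is controlled by the converse of this inequality. The conclusion comes from the compactness of c.b.\ maps from the column space into $OH$. Haagerup and Musat \cite{HM} later proved the Grothendieck theorem for all $C^*$-algebras using Powers factors, and Regev and Vidick \cite{RV} found a more elementary proof using embezzlement states. Both arguments reduce it to Haagerup's non-commutative Grothendieck inequality \cite{H}. The non-embedding theorem itself was extended in \cite{P4} and \cite{X}.

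Our argument needs none of these results, but it owes several ideas to them. Cutting by a projection of finite trace, and playing rows against columns by means of the trace, come from \cite{P3}. Scalar matrices of squared norms, as in \eqref{squares}, are used in \cite{P4} to prove that certain maps are c.b. Obtaining an inequality by perturbing a norming element is the device behind Haagerup's proof of the little Grothendieck inequality \cite{H}. Amplifying by auxiliary matrices in order to exploit complete boundedness is central to \cite{PS,HM,RV}. What appears to be new is the following lemma and its use in place of the Grothendieck theorem. The idea is that if $x^*x$ is small on average, then $x$ can be stacked on top of an almost norming matrix at almost no cost, and this leaves no room for $x$ to contribute to the norm.

\begin{lem}\label{lem1}
Let $q$ be a weak$^*$ lower semicontinuous seminorm on an arbitrary von~Neumann algebra $M$. For a matrix $x=[x_{ij}]$ over $M$, put $A(x)=[q(x_{ij})^2]$, and assume that
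\[
K=\sup\{\|A(x)\| : x \text{ a contraction over } M\}<\infty .
\]
Then for each $\vp>0$ there is a weak$^*$ open neighborhood $U$ of $0$ in $M$ such that
\begin{equation}\label{small}
\sum_{i,j}q(x_{ij})^2\le\vp\sqrt{mn}
\end{equation}
for every $m\times n$ contraction $x$, of any size, that satisfies one of the conditions
\[
{\rm (i)}\quad \frac1n\sum_{i,j}x_{ij}^*x_{ij}\in U,
\qquad\qquad
{\rm (ii)}\quad \frac1m\sum_{i,j}x_{ij}x_{ij}^*\in U .
\]
\end{lem}

\begin{proof}
It suffices to treat (i). Indeed, the seminorm $a\mapsto q(a^*)$ satisfies the hypotheses with the same $K$, and (ii) is condition (i) for $x^*$. So we may apply case (i) to both seminorms and intersect the two neighborhoods.

Choose a contraction $y\in M_N(M)$ and a unit vector $\beta\in\mathbb C^N$ with $\|A(y)\beta\|^2>K^2-\vp^2$. Since $A(y)$ has nonnegative entries, we can take all $\beta_l\ge0$. The function
\[
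G(a)=\sum_k\Big(\sum_l\beta_l\,q(y_{kl}a)^2\Big)^2\qquad(a\in M)
\]
is convex and weak$^*$ lower semicontinuous, and $G(1)=\|A(y)\beta\|^2$. Therefore
\[
U=\{h\in M : G(1-h)>K^2-\vp^2\}
\]
is a weak$^*$ open neighborhood of $0$.

Let $x$ be an $m\times n$ contraction. Put $d=1-x^*x\in M_n(M)$, and let $X=1_N\otimes x$, $D=1_N\otimes d$ and $Y=y\otimes 1_n$. Consider the block matrix
\[
z=\begin{pmatrix}X\\ YD\end{pmatrix}.
\]
It is a contraction, because $0\le D\le 1$ and so $z^*z\le X^*X+D^2\le X^*X+D=1$. In row $(k,i)$ and column $(l,j)$, the upper block has the entry $\delta_{kl}x_{ij}$ and the lower block has the entry $y_{kl}d_{ij}$. Applying $A(z)$ to the unit vector whose $(l,j)$ coordinate is $n^{-1/2}\beta_l$, and using $\sum_k\beta_k^2=1$, we find
\[
K^2\ \ge\ \frac1n\sum_{i=1}^m\Big(\sum_j q(x_{ij})^2\Big)^2
+\frac1n\sum_{i=1}^n\sum_k\Big(\sum_{l,j}\beta_l\,q(y_{kl}d_{ij})^2\Big)^2 .
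\]
By Cauchy--Schwarz, the first term is at least $\frac1{mn}\big(\sum_{i,j}q(x_{ij})^2\big)^2$. In the second term, keep only the summands with $j=i$. By convexity, what remains is
\[
\frac1n\sum_{i=1}^n G(d_{ii})\ \ge\ G\Big(\frac1n\sum_{i=1}^n d_{ii}\Big)=G(1-h),
\qquad\text{where } h=\frac1n\sum_{i,j}x_{ij}^*x_{ij}.
\]
If $h\in U$, it follows that $\frac1{mn}\big(\sum_{i,j}q(x_{ij})^2\big)^2\le K^2-G(1-h)<\vp^2$, which gives \eqref{small}.
\end{proof}

We can now prove the theorem of \cite{P3}.

\begin{thm}[Pisier]
Let $M$ be a semi-finite von~Neumann algebra, let $F$ be a subspace of $M_*$, and let $E=OH(I)$ for an infinite set $I$. If $u\colon E\to F$ and $w\colon F\to E$ are c.b., then $wu$ is compact. In particular, $E$ is not completely isomorphic to a subspace of $M_*$.
\end{thm}

\begin{proof}
We may assume $\|w\|_{cb}\le1$. Suppose that $wu$ is not compact. Then neither is its adjoint, so by the spectral theorem there are $c>0$ and an orthonormal sequence $(f_j)$ in $E^*$ with $\|u^*w^*f_j\|\ge c$ for all $j$. For $a\in M$, set
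\[
q(a)=\|u^*(a|_F)\|=\sup\{|\langle a,u\xi\rangle| : \xi\in E,\ \|\xi\|\le1\}.
\]
This seminorm is weak$^*$ lower semicontinuous, since each $u\xi$ lies in $M_*$. By \eqref{squares} in $E^*$, it satisfies the hypothesis of Lemma~\ref{lem1} with $K\le\|u\|_{cb}^2$. Fix $0<\vp<c^2/4$ and let $U$ be the neighborhood given by that lemma.

Let $\tau$ be a normal faithful semi-finite trace on $M$. A routine compactness argument (Lemma~\ref{lem2} below) provides a projection $e$ with $\tau(e)<\infty$ and a number $\delta>0$ such that
\begin{equation}\label{inU}
0\le h\le1\quad\text{and}\quad\tau(ehe)\le\delta\qquad\Longrightarrow\qquad h\in U .
\end{equation}
Fix an integer $n>\tau(e)/\delta$. By \eqref{row}, the row $n^{-1/4}(w^*f_1,\dots,w^*f_n)$ is a contraction over $F^*$. By \eqref{lift}, it is the restriction of a row $(x_1,\dots,x_n)$ over $M$ with $\sum x_jx_j^*\le1$. Since $q(x_j)=n^{-1/4}\|u^*w^*f_j\|$, we have
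\begin{equation}\label{large}
\sum_j q(x_j)^2\ge c^2\sqrt n .
\end{equation}

Now split this row into the two $1\times n$ contractions $(ex_j)$ and $((1-e)x_j)$. For the first, $h=\frac1n\sum x_j^*ex_j$ satisfies $0\le h\le1$, and the trace property gives
\begin{equation}\label{trace}
\tau(ehe)\le\tau(h)=\frac1n\,\tau\Big(e\sum_j x_jx_j^*\,e\Big)\le\frac{\tau(e)}n\le\delta .
\end{equation}
For the second, $h'=(1-e)\big(\sum x_jx_j^*\big)(1-e)$ satisfies $0\le h'\le1$ and $eh'e=0$. By \eqref{inU}, both $h$ and $h'$ belong to $U$. So the first row satisfies condition (i) of Lemma~\ref{lem1}, and the second satisfies condition (ii). Consequently
\[
\sum_j q(x_j)^2\le 2\sum_j q(ex_j)^2+2\sum_j q((1-e)x_j)^2\le4\vp\sqrt n<c^2\sqrt n,
\]
contradicting \eqref{large}.

For the last assertion, if $u$ were a complete isomorphism onto $F$, then $w=u^{-1}$ would make the identity of $E$ compact.
\end{proof}

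\begin{lem}\label{lem2}
Let $\tau$ be a normal faithful semi-finite trace on $M$, and let $U$ be a weak$^*$ open neighborhood of $0$. Then \eqref{inU} holds for some projection $e$ of finite trace and some $\delta>0$.
\end{lem}

\begin{proof}
By semi-finiteness, there is a net of projections of finite trace increasing to $1$. For $e$ in this net and $\delta>0$, let
\[
B(e,\delta)=\{h\in M : 0\le h\le1,\ \tau(ehe)\le\delta\}.
\]
This set is weak$^*$ compact, because $h\mapsto\tau(ehe)$ is a normal functional. Since $\tau(ehe)=\tau(h^{1/2}eh^{1/2})$ increases to $\tau(h)$ along the net, the sets $B(e,\delta)$ are directed downward. Their intersection is $\{0\}$, as $\tau$ is faithful. The compact sets $B(e,\delta)\setminus U$ are thus directed downward with empty intersection, so one of them is empty.
\end{proof}

\n {\it Remarks.}
\begin{itemize}
\item[(i)] Semi-finiteness enters only through Lemma~\ref{lem2} and \eqref{trace}. Lemma~\ref{lem1} holds in every von~Neumann algebra, including those used by Junge.

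\item[(ii)] The same proof covers the spaces $E=(C,R)_\theta$, $0<\theta<1$, for which the result is also due to Pisier \cite{P3,P4}. For a suitable $1<p<\infty$, with conjugate exponent $p'$, the squared norm of $\sum a_k\otimes T_k$ over $E^*$ is the norm of $b\mapsto\sum a_kba_k^*$ on the Schatten class $S_p$ (see \cite{P4}). Compressing to diagonal matrices gives \eqref{squares}, with the scalar matrix now acting between $\ell_p$-spaces. The norm in \eqref{row} becomes $n^{1/(2p')}$.

In the proof of Lemma~\ref{lem1}, normalize $\beta$ in $\ell_p$, and replace $n^{-1/2}$ by $n^{-1/p}$, the outer squares by $p$-th powers, and Cauchy--Schwarz by H\"older. In case (ii), transposition exchanges $p$ and $p'$. In both cases the bound in \eqref{small} becomes $\vp\,m^{1/p'}n^{1/p}$. The proof of the theorem then goes through with $n^{1/(2p')}$ in place of $n^{1/4}$ and $n^{1/p}$ in place of $\sqrt n$.

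\item[(iii)] Pisier \cite{P3} noted that his theorem bears on the question whether a type III predual can embed, as a Banach space, into a semi-finite one. Huang and Sukochev \cite{HS} have recently shown that it cannot. Their result concerns the whole predual and is of a different nature from the theorem above: as a Banach space, $OH$ already embeds into $L_1[0,1]$.
\end{itemize}

\end{document}
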